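\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage[colorlinks=true, linkcolor=magenta, citecolor=blue, linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\osc}{osc}

\title[Higher order Hardy--H\'enon equations in all dimensions]{Sharp existence ranges for the higher order Hardy--H\'enon equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-negative, non-trivial solutions to
\[
(-\Delta)^m u=|x|^\sigma u^p
\]
in $\R^n$ for arbitrary $n,m\geq 1$, $\sigma\in\R$, and $p>1$. Let $\theta=(2m+\sigma)/(p-1)$. We prove that a punctured solution exists if and only if there is one of the form $C|x|^{-\theta}$, and that a distributional solution exists if and only if, in addition, $\theta<n-2m$. For classical solutions, the existence range was known when $n\geq 2m$ and $\sigma>-2m$. We determine it for $\sigma\leq -2m$. For $n<2m$ and $\sigma>-2m$, we show that there is no classical solution unless
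\[
\sigma<0\quad\text{and}\quad 2m-n\equiv 3 \pmod 4 .
\]
In this last case the Liouville property fails. Solutions always exist if $n=1$. If $n\geq3$, radial solutions exist exactly when $\theta\leq\theta_*$, for a new critical value $\theta_*=\theta_*(n,m,p)\in[1/2,1)$. Above $\theta_*$, non-radial solutions are excluded when $p$ or $\theta$ is close to $1$, and when $\theta\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the higher order Hardy--H\'enon equation
\begin{equation}\label{eq}
(-\Delta)^m u=|x|^\sigma u^p
\end{equation}
in $\R^n$, where $n,m\geq1$, $\sigma\in\R$, and $p>1$. Our aim is to find the parameters for which it is solvable. All solutions in this paper are understood to be \textbf{non-negative and non-trivial}.

We use the three notions of solution from the work of Ng\^o and Ye \cite{NY22}. A \textbf{punctured solution} is a function $u\in C^{2m}(\R^n\backslash\{0\})$ satisfying \eqref{eq} away from the origin. It is a \textbf{classical solution} if moreover $u\in C(\R^n)$ when $\sigma<0$, and $u\in C^{2m}(\R^n)$ when $\sigma\geq0$. A \textbf{distributional solution} is a function with $u,\ |x|^\sigma u^p\in L^1_{\rm loc}(\R^n)$ which satisfies \eqref{eq} in $\mathcal D'(\R^n)$. Set
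\[
\theta:=\frac{2m+\sigma}{p-1},\qquad
\Pi(\theta):=\prod_{k=0}^{m-1}(\theta+2k)\prod_{k=1}^{m}(n-2k-\theta).
\]
Since $(-\Delta)^m|x|^{-\theta}=\Pi(\theta)|x|^{-\theta-2m}$, a positive multiple of $|x|^{-\theta}$ is a punctured solution precisely when $\Pi(\theta)>0$.

Let us recall what is known. For $\sigma=0$, the Liouville theorem below the Sobolev exponent is due to Gidas and Spruck \cite{GS81}, Lin \cite{Lin98}, and Wei and Xu \cite{WX99}. For $m=1$, the weighted problem was solved in \cite{Ni86, RZ00}, and an exhaustive account is given by Giga and Ng\^o \cite{GN22}. For general $m$, we have the following result. Its non-existence part for classical solutions builds on work of Dai and Qin \cite{DQ23}. (References to \cite{NY22} follow the numbering of its first arXiv version.)

\begin{theoremA}[{\cite[Theorems 1.1, 1.4, 1.6, and Proposition 4.1]{NY22}}]
\leavevmode
\begin{itemize}
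\item[(i)] If $\theta\geq n-2m$, then \eqref{eq} has no distributional solution. If $\theta<n-2m$, then every punctured solution is a distributional one.
\item[(ii)] Let $n\geq2m$ and $\sigma>-2m$. Then a classical solution exists if and only if $n>2m$ and $p\geq (n+2m+2\sigma)/(n-2m)$.
\end{itemize}
\end{theoremA}

Three questions about the case $p>1$ are left open in \cite[Section 8]{NY22}. Is $\Pi(\theta)>0$ necessary for punctured solutions (Question 1)? When do classical solutions exist if $n<2m$ or $\sigma<-2m$, and can they be super polyharmonic (Question 2)? Is $\theta<n-2m$ sufficient for distributional solutions when $\sigma\leq-2m$ (Question 4)?

For $n<2m$, the Liouville theorems known to us for general $m$ require more than continuity at the origin, or other additional hypotheses; see \cite{CDQ23} and \cite[Corollary 4.5]{NY22}. The recent theorem of Le \cite{Le26} covers systems in all dimensions, but it concerns smooth solutions and non-negative powers of $|x|$. More is known for $m=2$. Non-existence in dimensions $2$ and $3$ is studied in \cite{NNT24}. Punctured solutions are the subject of a preprint of Ng\^o \cite{Ngo24}, which we know only through its citation in \cite{NN26}. We therefore claim no priority for $m\leq2$.

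Our first result answers Question 1 affirmatively for all values of the parameters.

\begin{theorem}[punctured solutions]\label{thm-punctured}
The equation \eqref{eq} has a punctured solution if and only if $\Pi(\theta)>0$. If $\Pi(\theta)\leq0$, then even the inequality
\begin{equation}\label{ineq}
(-\Delta)^m u\geq|x|^\sigma u^p\quad\text{in }\ \mathcal D'(\R^n\backslash\{0\})
\end{equation}
has no solution $u\in L^p_{\rm loc}(\R^n\backslash\{0\})$.
\end{theorem}

As a consequence, the necessary condition in Theorem A(i) can be completed to a necessary and sufficient one.

\begin{theorem}[distributional solutions]\label{thm-distributional}
The equation \eqref{eq} has a distributional solution if and only if
\[
\theta<n-2m\quad\text{and}\quad \theta(\theta+2)\cdots(\theta+2m-2)>0 .
\]
\end{theorem}

Thus the answer to Question 4 is negative: take $n\geq2m$ and $-2\leq\theta<0$. Next we consider classical solutions outside the range of Theorem A(ii). We call the pair $(n,m)$ \textbf{exceptional} if
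\[
n<2m\quad\text{and}\quad 2m-n\equiv3\pmod 4 .
\]
In that case $n$ is odd. The pair $(1,m)$ is exceptional exactly when $m$ is even.

\begin{theorem}[classical solutions]\label{thm-classical}
\leavevmode
\begin{itemize}
\item[(a)] Let $\sigma\leq-2m$. Then \eqref{eq} has a classical solution if and only if $\Pi(\theta)>0$.
\item[(b)] Let $\sigma>-2m$ and $n\leq2m$. If a classical solution exists, then $\sigma<0$, the pair $(n,m)$ is exceptional, and either $n=1$ or $\theta<1$. No classical solution is differentiable at the origin.
\item[(c)] Let $n=1$, let $m$ be even, and let $-2m<\sigma<0$. Then a classical solution exists for every $p>1$.
\end{itemize}
\end{theorem}

The last assertion in (b) was proved in \cite[Corollary 4.5]{NY22} with $C^{2m-n}$ regularity in place of differentiability. The exceptional pairs do occur in dimensions $n\geq3$ as well. If $n=3$ and $m\geq3$ is odd, the formula $\Delta^m u=r^{-1}(ru)^{(2m)}$ for radial functions shows that
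\begin{equation}\label{example}
u(x)=\frac{[(2m)!]^{1/(2m)}}{1+|x|}\quad\text{is a classical solution to}\quad(-\Delta)^m u=\frac{u^{2m+1}}{|x|}.
\end{equation}
For these pairs, the role of the Sobolev exponent is taken by a new critical value.

\begin{theorem}[critical value for exceptional pairs]\label{thm-threshold}
Let $(n,m)$ be exceptional, $n\geq3$, and $p>1$. There is $\theta_*=\theta_*(n,m,p)\in[1/2,1)$ with the following property. For $\sigma>-2m$, the equation \eqref{eq} has a radial solution in $C(\R^n)\cap C^{2m}(\R^n\backslash\{0\})$ if and only if
\[
\theta\leq\theta_* .
\]
If $|x|u(x)$ is bounded for one such solution, then $\theta=\theta_*$.
\end{theorem}

These solutions are classical when $\sigma<0$. We have no general formula for $\theta_*$, but \eqref{example} gives $\theta_*(3,m,2m+1)=1-1/(2m)$. Without the symmetry assumption, we prove the following.

\begin{theorem}[non-radial solutions]\label{thm-nonradial}
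Let $(n,m)$ be exceptional, $n\geq3$, and $-2m<\sigma<0$. There are $p_0>1$ and $\theta_1<1$, depending only on $n$ and $m$, such that:
\begin{itemize}
\item[(a)] if $p<p_0$, then every classical solution is radial, so that one exists if and only if $\theta\leq\theta_*$;
\item[(b)] if $\theta>\theta_1$, then there is no classical solution.
\end{itemize}
\end{theorem}

Together with Theorem A, these results decide the existence problem in all three classes, with one exception. We do not know whether \emph{non-radial} classical solutions exist when $(n,m)$ is exceptional, $n\geq3$, $\sigma<0$, and $(p,\theta)$ lies in the bounded set
\begin{equation}\label{gap}
p_0\leq p<4m+1,\qquad \theta_*<\theta\leq\theta_1 .
\end{equation}
Here the upper bound for $p$ follows from $\sigma<0$ and $\theta>1/2$.

Finally, the second part of Question 2 has a negative answer.

\begin{proposition}[super polyharmonic property]\label{prop-SPH}
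Let $m\geq2$. If a punctured solution satisfies $(-\Delta)^iu\geq0$ in $\R^n\backslash\{0\}$ for $1\leq i\leq m-1$, then $0<\theta<n-2m$. In particular, $n>2m$ and $\sigma>-2m$.
\end{proposition}

We now comment on the proofs. In the variable $t=\log|x|$, the radial part of $(-\Delta)^m$ is a product of first order operators with real constant coefficients. Its Green function is therefore a multiple of a convolution of one-sided exponentials, a classical object in the theory of total positivity \cite{Kar68}. It has a fixed sign, and this replaces the super polyharmonic property. For Theorem \ref{thm-threshold} we also use its log-concavity, which gives a comparison principle for the logarithmic derivative $-ru'/u$. We apply the sliding method of Berestycki and Nirenberg \cite{BN91} to this quantity, for two solutions with \emph{different} values of $\sigma$. Total positivity in the variable $t$ was recently used by Lu \cite{Lu26} for a different purpose, namely the uniqueness of extremizers of the Hardy--Littlewood--Sobolev inequality.

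The plan of the paper is the following.
\tableofcontents

\section{Preliminaries}

We write $a=2m+\sigma=(p-1)\theta$ and $\partial=d/dt$. The measures $d\omega$ and $d\eta$ on $\Sph$ have total mass one; for $n=1$ this means the average over $\{\pm1\}$. Let $\mu_1,\dots,\mu_{2m}$ be the list
\[
0,\ 2,\ \dots,\ 2m-2,\qquad 2-n,\ 4-n,\ \dots,\ 2m-n,
\]
and put $Q(\mu)=\Pi(-\mu)=(-1)^m\prod_j(\mu-\mu_j)$. For radial functions we have
\[
(-\Delta)^m\big[U(\log|x|)\big]=|x|^{-2m}\big(Q(\partial)U\big)(\log|x|).
\]
Given a solution $u$ to \eqref{ineq}, set
\[
\overline u(t)=\int_{\Sph}u(e^t\omega)\,d\omega,\qquad
f(t)=e^{at}\int_{\Sph}u^p(e^t\omega)\,d\omega,\qquad
w(t)=e^{\theta t}\overline u(t).
\]
Testing with radial functions and using Jensen's inequality, we get
\begin{equation}\label{ode}
h:=Q(\partial-\theta)w\geq e^{\theta t}f\geq w^p\quad\text{in }\ \mathcal D'(\R).
\end{equation}
In particular $h$ is a non-negative Radon measure, and $h=e^{\theta t}f$ if $u$ is a punctured solution. The polynomial $Q(\cdot-\theta)$ has the roots $\theta+\mu_j$ and takes the value $\Pi(\theta)$ at zero.

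The first lemma is the usual test function estimate; compare \cite{MP01} and \cite[Lemma 2.2]{NY22}.

\begin{lemma}\label{lem-local}
Suppose that $0\leq w\in L^p_{\rm loc}$ and $h=Q(\partial-\theta)w\geq w^p$ on $(T-1,T+2)$. Then
\[
\int_T^{T+1}w^p\leq h([T,T+1])\leq C,
\]
where $C$ depends only on $n$, $m$, $p$, and an upper bound for $|\theta|$.
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(T-1,T+2)$, a translate of a fixed function, with $\one_{[T,T+1]}\leq\psi\leq1$. For an integer $q\geq2mp/(p-1)$, H\"older's inequality gives
\[
\int\psi^q\,dh\leq C\int w\psi^{q-2m}\leq C\Big(\int w^p\psi^q\Big)^{1/p}\leq C\Big(\int\psi^q\,dh\Big)^{1/p}. \qedhere
\]
\end{proof}

Consequently, $w$ and $h$ in \eqref{ode} are tempered. For real $\lambda\neq0$, let
\[
e_\lambda(t)=|\lambda|e^{\lambda t}\one_{\{\lambda t<0\}} .
\]
This is a probability density with $(1-\partial/\lambda)e_\lambda=\delta_0$. For a finite list $\Lambda$ of non-zero real numbers, let $E_\Lambda$ be the convolution of all $e_\lambda$ with $\lambda\in\Lambda$, and let $E_\emptyset=\delta_0$. Convolutions of log-concave functions are log-concave \cite{Pre73}. Hence $E_\Lambda$ is a log-concave probability density whenever $\Lambda\neq\emptyset$.

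\begin{lemma}\label{lem-green}
Let $h\geq0$ be a non-zero measure with $\sup_Th([T,T+1])<+\infty$.
\begin{itemize}
\item[(i)] The only tempered solution to $\prod_{\lambda\in\Lambda}(1-\partial/\lambda)v=h$ is $v=E_\Lambda*h$. It is non-negative and has the same total mass as $h$. It is a bounded function if $\Lambda\neq\emptyset$.
\item[(ii)] If $\lambda>0$ is an entry of $\Lambda$, then $e^{-\lambda t}(E_\Lambda*h)(t)$ has a limit in $(0,+\infty]$ as $t\to-\infty$. The limit is $+\infty$ if another entry of $\Lambda$ lies in $(0,\lambda]$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $e_\lambda*h$ is bounded, and $E_\Lambda*h$ solves the equation. Uniqueness follows by the Fourier transform, since $\prod(1-i\xi/\lambda)$ has no real zero. This proves (i).

For (ii), let $\Lambda'$ be $\Lambda$ with one copy of $\lambda$ removed. Then
\[
e^{-\lambda t}(E_\Lambda*h)(t)=\lambda\int_{(t,+\infty)}e^{-\lambda s}\,d(E_{\Lambda'}*h)(s),
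\]
which gives the first claim. If $\Lambda'$ contains some $\lambda'\in(0,\lambda]$, the first claim for $\Lambda'$ yields $(E_{\Lambda'}*h)(s)\geq ce^{\lambda's}$ near $-\infty$. So the integral diverges as $t\to-\infty$.
\end{proof}

We also need a basic fact about log-concave kernels; see \cite{Kar68}.

\begin{lemma}\label{lem-TP}
Let $g>0$ be bounded and log-concave. Let $F>0$ and $H\geq0$ be integrable, with $H/F$ non-increasing. Then $(g*H)/(g*F)$ is non-increasing.
\end{lemma}

\begin{proof}
For $t_1<t_2$, the quantity $(g*H)(t_1)(g*F)(t_2)-(g*H)(t_2)(g*F)(t_1)$ is the integral over $\{s_1<s_2\}$ of
\[
\big[g(t_1-s_1)g(t_2-s_2)-g(t_1-s_2)g(t_2-s_1)\big]\big[H(s_1)F(s_2)-H(s_2)F(s_1)\big].
\]
Both brackets are non-negative.
\end{proof}

\section{Liouville results for punctured and distributional solutions}

\begin{proof}[Proof of Theorem \ref{thm-punctured}]
If $\Pi(\theta)>0$, then $\Pi(\theta)^{1/(p-1)}|x|^{-\theta}$ is a punctured solution. Conversely, let $u$ solve \eqref{ineq}. Then $w$ and $h$ in \eqref{ode} are non-zero, and by Lemma \ref{lem-local} their integrals over unit intervals are bounded. Let $\Lambda$ be the list of the non-zero numbers among the $\theta+\mu_j$.

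\noindent{\it Case 1: $\Pi(\theta)\neq0$.} Here $Q(\partial-\theta)=\Pi(\theta)\prod_{\lambda\in\Lambda}(1-\partial/\lambda)$. Lemma \ref{lem-green}(i) gives
\begin{equation}\label{rep}
\Pi(\theta)\,w=E_\Lambda*h .
\end{equation}
Both $w$ and the right hand side are non-negative and non-zero. Hence $\Pi(\theta)>0$. We record that $w$ is then bounded.

\noindent{\it Case 2: $\Pi(\theta)=0$.} Now $Q(\partial-\theta)=c\,\partial^{\,j}\prod_{\lambda\in\Lambda}(1-\partial/\lambda)$ with $c\neq0$ and $j\in\{1,2\}$. Therefore
\[
c\,w^{(j)}=E_\Lambda*h\geq0 .
\]
If $j=2$, then $w$ is convex or concave. Its averages over unit intervals are bounded, so it is constant. This forces $h=0$, a contradiction. If $j=1$, then $w$ is monotone, hence bounded. So $h$ has finite mass, and $w\in L^p(\R)$ by \eqref{ode}. A monotone function in $L^p(\R)$ vanishes, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-distributional}]
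A distributional solution satisfies \eqref{ineq}. By Theorem \ref{thm-punctured} and Theorem A(i), one exists if and only if $\theta<n-2m$ and $\Pi(\theta)>0$. When $\theta<n-2m$, all the factors $n-2k-\theta$ in $\Pi(\theta)$ are positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-SPH}]
For $0\leq i\leq m$, let $w_i=e^{(\theta+2i)t}\,\overline{(-\Delta)^iu}\geq0$. Then $w_0=w$, $w_m=h$, and
\[
q_i(\partial)w_i=w_{i+1},\qquad q_i(\lambda)=(\theta+2i-\lambda)(n-2-2i-\theta+\lambda).
\]
So all $w_i$ are tempered. Moreover $\prod_{i=0}^{m-1}q_i(0)=\Pi(\theta)\neq0$ by Theorem \ref{thm-punctured}. We apply Lemma \ref{lem-green}(i) for $i=m-1,\dots,0$ in turn. At each step $q_i(0)w_i$ is bounded, non-negative, and non-zero, so $q_i(0)>0$. Thus both $\theta$ and $\theta+2m-2$ lie strictly between $0$ and $n-2$. Since $m\geq2$, this excludes $n\leq2$ and gives $0<\theta<n-2m$.
\end{proof}

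\section{Liouville result and integral equation for classical solutions}

The formula \eqref{rep} also restricts the behavior at the origin.

\begin{proposition}\label{prop-necessary}
Let $n\leq2m$ and $\sigma>-2m$. If a punctured solution is bounded near the origin, then $(n,m)$ is exceptional, and either $n=1$ or $\theta<1$.
\end{proposition}

\begin{proof}
We know that $\Pi(\theta)>0$, so none of the numbers $\theta+\mu_j$ vanishes. One of them is $\theta>0$, and $e^{-\theta t}w=\overline u$ is bounded near $-\infty$. By \eqref{rep} and Lemma \ref{lem-green}(ii), none of the others lies in $(0,\theta]$. This means that
\[
n-2k\notin[0,\theta]\quad\text{for }1\leq k\leq m .
\]
The choice $k=n/2$ rules out even $n$. For odd $n\geq3$, the choice $k=(n-1)/2$ gives $\theta<1$. In both remaining cases, $n-2k-\theta$ is negative exactly when $(n+1)/2\leq k\leq m$. The number of these $k$ is $(2m-n+1)/2$, and it is even because $\Pi(\theta)>0$.
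\end{proof}

Suppose now that $(n,m)$ is exceptional. The $\mu_j$ are then distinct, and the sign count above shows that $\Pi>0$ on $(0,1)$. Hence $\kappa:=\Pi'(0)>0$. Let $M$ be the list of the non-zero $\mu_j$; note that $1\in M$. Put
\[
g=E_M,\qquad G(t)=\int_t^{+\infty}g(s)\,ds .
\]
The function $g$ is bounded and continuous, and $G$ decreases from $1$ to $0$. Since $Q(\mu)=-\kappa\mu\prod_{\mu_j\in M}(1-\mu/\mu_j)$, we have
\begin{equation}\label{QG}
Q(\partial)G=\kappa\,\delta_0 .
\end{equation}
If $n=1$, all entries of $M$ are positive, so $G=0$ on $[0,+\infty)$. If $n\geq3$, then $M$ contains $\pm1$, and its other entries have modulus at least $2$. Thus $g=\frac12e^{-|\cdot|}*g_0$ for a probability density $g_0$ with $\int e^{|s|}g_0<+\infty$. For $n\geq3$ this gives
\begin{equation}\label{gprop}
g(t)\asymp e^{-|t|},\qquad g(t+s)\leq e^{|s|}g(t),\qquad g(t)\leq G(t)\asymp\min\{1,e^{-t}\},
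\end{equation}
where $\asymp$ means comparable up to positive constants. It also shows that $e^tg(t)$ and $e^tG(t)$ are non-decreasing and have the same finite limit at $+\infty$.

\begin{lemma}[integral equation]\label{lem-integral}
Let $(n,m)$ be exceptional and $\theta>0$, with $\theta<1$ if $n\geq3$. Let $\Lambda$ be the list of all $\theta+\mu_j$. Then
\begin{equation}\label{EG}
\kappa\,e^{-\theta t}E_\Lambda(t)=\Pi(\theta)\,G(t).
\end{equation}
Every punctured solution satisfies
\begin{equation}\label{mean}
\kappa\,\overline u=G*f,\qquad \overline u(t)\leq Ce^{-\theta t}.
\end{equation}
If it is bounded near the origin, then $f\in L^1(\R)$.
\end{lemma}

\begin{proof}
For $\mu\in M$, the numbers $\mu$ and $\theta+\mu$ have the same sign, so $e^{-\theta t}e_{\theta+\mu}=(1+\theta/\mu)e_\mu$. Also $e^{-\theta t}e_\theta=\theta\one_{\{t<0\}}$. Convolving these identities gives \eqref{EG}, and then \eqref{mean} follows from \eqref{rep}. For the last claim, let $t\to-\infty$ in \eqref{mean} and use monotone convergence.
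\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-classical}(a) and (b)]
In (a), the condition is necessary by Theorem \ref{thm-punctured}. If it holds, then $\theta<0$ because $\Pi(0)=0$. So the homogeneous solution is continuous at the origin.

For (b), let $u$ be a classical solution. Proposition \ref{prop-necessary} and Lemma \ref{lem-integral} apply, and $-\kappa\overline u'=g*f$. Since $1\in M$, Lemma \ref{lem-green}(ii) gives $-\overline u'(t)\geq ce^t$ near $-\infty$. Therefore $u(0)-\overline u(t)\geq ce^t$ there. If $u$ were differentiable at the origin, the left hand side would be $o(e^t)$. So $u$ is not differentiable there, and in particular $\sigma<0$.
\end{proof}

\section{Existence and non-existence of radial solutions}

In this section $(n,m)$ is exceptional and $p>1$ is fixed, while $a=(p-1)\theta>0$ varies. For $T\in\R\cup\{+\infty\}$, we look for non-negative, non-trivial, continuous functions $U$ with
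\[
U=G*F,\qquad F=\one_{\{t<T\}}\,e^{at}U^p\in L^1(\R).
\tag*{$(P_{a,T})$}
\]
Such a function is non-increasing and of class $C^1$, and $U(-\infty)=\int F$. By \eqref{QG}, Proposition \ref{prop-necessary}, and Lemma \ref{lem-integral}, the formula
\begin{equation}\label{corr}
u(x)=\kappa^{1/(p-1)}U(\log|x|)
\end{equation}
identifies the solutions to $(P_{a,\infty})$ with the radial solutions to \eqref{eq} in $C(\R^n)\cap C^{2m}(\R^n\backslash\{0\})$.

If $U$ solves $(P_{a,T})$, then $e^{\theta\tau}U(\cdot+\tau)$ solves $(P_{a,T-\tau})$. Hence all the truncated problems, those with $T<+\infty$, are equivalent to $(P_{a,0})$. After changing $T$, we may also normalize $U(-\infty)=1$.

\subsection{An alternative}

We obtain solutions as limits of rescaled solutions to an auxiliary problem. This idea is taken from \cite[Section 7]{NY22}, where a Dirichlet problem in a ball is used.

\begin{lemma}\label{lem-compact}
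Let $a_k\to a>0$, $0\leq\e_k\to0$, and $T_k\in\R\cup\{+\infty\}$. Suppose that the functions $U_k\geq0$ satisfy
\[
U_k=\e_k+G*F_k,\qquad F_k=\one_{\{t<T_k\}}e^{a_kt}U_k^p,\qquad\int_{\R}F_k=1-\e_k .
\]
Then along a subsequence $T_k\to T\in\R\cup\{+\infty\}$, and $U_k$ converges locally uniformly to a solution to $(P_{a,T})$.
\end{lemma}

\begin{proof}
The functions $U_k$ are non-increasing, bounded by $1$, and uniformly Lipschitz. Thus $F_k\leq\one_{\{t<T_k\}}e^{a_kt}$, and $T_k$ is bounded from below. Since $Q(0)=0$, we have $Q(\partial)U_k=\kappa e^{a_kt}U_k^p$ on $(-\infty,T_k)$.

Let $t<T_k$ and $\theta_k=a_k/(p-1)$. We apply Lemma \ref{lem-local} to $\kappa^{1/(p-1)}e^{\theta_ks}U_k(s)$ on the interval $(t-4,t)$. By monotonicity,
\[
e^{p\theta_k(t-3)}U_k^p(t)\leq\int_{t-3}^{t-2}e^{p\theta_ks}U_k^p(s)\,ds\leq C .
\]
Hence $F_k(t)\leq C\min\{e^{a_kt},e^{-\theta_kt}\}$ on $\R$. We can now pass to the limit by the Arzel\`a--Ascoli theorem and dominated convergence. The limit has $\int F=1$, so it is non-trivial.
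\end{proof}

\begin{lemma}\label{lem-alternative}
For every $a>0$, at least one of $(P_{a,0})$ and $(P_{a,\infty})$ has a solution.
\end{lemma}

\begin{proof}
Fix $\e\in(0,1)$. The functions $U:\R\to[\e,1]$ with Lipschitz constant at most $\|g\|_\infty$ form a convex set, which is compact for locally uniform convergence. The map
\[
U\mapsto\e+\frac{1-\e}{I(U)}\,G*\big(\one_{\{t<0\}}e^{at}U^p\big),\qquad I(U)=\int_{-\infty}^0e^{at}U^p\,dt\geq\frac{\e^p}{a},
\]
sends this set continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $U$. Define $T_\e$ by $e^{aT_\e}=(1-\e)/I(U)$. Then $U(\cdot-T_\e)$ satisfies the equations in Lemma \ref{lem-compact} with the parameters $a$, $\e$, $T_\e$. It remains to let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-classical}(c)]
For $n=1$ we have $G\leq\one_{\{t<0\}}$. A solution to $(P_{a,0})$ would vanish for $t\geq0$ and satisfy $U(t)\leq\int_t^0U^p$ for $t<0$. By Gronwall's lemma it would be trivial. So $(P_{a,\infty})$ is solvable, and \eqref{corr} gives a classical solution.
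\end{proof}

On the half-line, this is a Kneser solution of an Emden--Fowler equation; see \cite{KC93} for the classical theory of such solutions.

\subsection{Comparison between different weights}

The next lemma is the main step.

\begin{lemma}\label{lem-sliding}
Let $n\geq3$ and $0<b<a$. Suppose that $V$ solves $(P_{b,T})$, where either $T<+\infty$, or $T=+\infty$ and $e^tV(t)$ is bounded. Then $(P_{a,\infty})$ has no solution.
\end{lemma}

\begin{proof}
Suppose that $U$ solves $(P_{a,\infty})$. We normalize $U(-\infty)=V(-\infty)=1$. Then $U=G*F$ and $V=G*H$, where $F=e^{at}U^p$ and $H=\one_{\{t<T\}}e^{bt}V^p$ are probability densities. Put
\[
z_U=-\frac{U'}{U}=\frac{g*F}{G*F},\qquad z_V=-\frac{V'}{V}=\frac{g*H}{G*H}.
\]
By \eqref{gprop}, these functions take values in $(0,1]$, tend to $0$ at $-\infty$, and have Lipschitz logarithms.

If $T<+\infty$, set $L=T$. If $T=+\infty$, monotone convergence shows that $e^t(g*H)$ and $e^t(G*H)$ have the same limit at $+\infty$. It is positive, and finite by assumption. So $z_V\to1$, and we fix $L$ such that
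\begin{equation}\label{L}
p\big(1-z_V(t)\big)<a-b\quad\text{for }t\geq L .
\end{equation}
Consider the closed set
\[
A=\big\{\tau\in\R:\ z_U(t-\tau)\leq z_V(t)\ \text{ for all }t\leq L\big\}.
\]

\noindent{\it Step 1: $A$ is not empty.} Let
\[
\Psi(t)=\int_{-\infty}^Le^{-|t-s|}e^{bs}\,ds .
\]
This function is log-concave, tends to $0$ at $-\infty$, and satisfies $\Psi(t)\geq e^{t-L}\Psi(L)$ for $t\leq L$. On $(-\infty,L)$, both $U$ and $V$ lie between positive constants, so $H\geq ce^{bt}$ and $F\leq Ce^{bt}$ there. By \eqref{gprop}, for $t\leq L$,
\[
z_V(t)\geq c\Psi(t),\qquad z_U(t)\leq C\Psi(t)+Ce^{t-L}\int_L^{+\infty}F\leq C\Psi(t).
\]
For $\tau\geq0$ and $t\leq L$, log-concavity now gives
\[
\frac{z_U(t-\tau)}{z_V(t)}\leq C\frac{\Psi(t-\tau)}{\Psi(t)}\leq C\frac{\Psi(L-\tau)}{\Psi(L)} .
\]
Hence every large $\tau$ belongs to $A$.

\noindent{\it Step 2: $A$ is open.} Let $\tau\in A$, and write $\widetilde U$, $\widetilde F$, $\widetilde z$ for the translates $U(\cdot-\tau)$, $F(\cdot-\tau)$, $z_U(\cdot-\tau)$. On $(-\infty,T)$ we have
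\[
\big(\log(H/\widetilde F)\big)'=b-a+p(\widetilde z-z_V)<0 .
\]
Indeed, for $t\leq L$ we use $\tau\in A$, and for $t>L$ we use \eqref{L} and $\widetilde z\leq1$. On $[T,+\infty)$ we have $H=0$. So $H/\widetilde F$ is non-increasing on $\R$, and it is not a positive constant on any half-line $(t,+\infty)$.

By Lemma \ref{lem-TP}, the positive function
\[
\rho=\frac{g*H}{g*\widetilde F}=\frac{V'}{\widetilde U'}
\]
is non-increasing. It is not constant on any half-line $(t,+\infty)$. Otherwise, applying $\prod_{\mu\in M}(1-\partial/\mu)$ would show that $H/\widetilde F$ equals the same constant there. Consequently, for every $t$,
\[
V(t)=\int_t^{+\infty}\rho\,|\widetilde U'|<\rho(t)\,\widetilde U(t).
\]
In the same way, $1=\int_{\R}\rho\,|\widetilde U'|<\rho(-\infty)\leq+\infty$. Thus the continuous function $z_V/\widetilde z=\rho\,\widetilde U/V$ is larger than $1$ everywhere, and so is its limit at $-\infty$. Its infimum over $(-\infty,L]$ is therefore larger than $1$. As $\log z_U$ is Lipschitz, a neighborhood of $\tau$ lies in $A$.

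We conclude that $A=\R$. Taking $t=\tau$, we get $z_U(0)\leq z_V(\tau)$ for all $\tau\leq L$. Letting $\tau\to-\infty$ contradicts $z_U(0)>0$.
\end{proof}

\subsection{The truncated problem for small weights}

Here we use a one-dimensional form of the method of moving planes for integral equations \cite{CLO06}.

\begin{lemma}\label{lem-half}
If $n\geq3$ and $0<\theta\leq1/2$, then $(P_{a,0})$ has no solution.
\end{lemma}

\begin{proof}
Let $U$ be a solution, and put $w=e^{\theta t}U>0$ and $h=\one_{\{t\leq0\}}w^p$. By \eqref{EG}, $w=c\,E_\Lambda*h$ with $c>0$.

We first factor the kernel. The negative entries of $\Lambda$ are $-\beta_j$, where $\beta_j=2j+1-\theta$ and $0\leq j\leq(n-3)/2$. We pair $-\beta_j$ with the entry $\alpha_j=2j+\theta$. Then $\alpha_j\leq\beta_j$, and the Fourier transform shows that
\[
e_{-\beta_j}*e_{\alpha_j}=\frac{\beta_j}2e^{-\beta_j|\cdot|}*\Big[\frac{\alpha_j}{\beta_j}\delta_0+\Big(1-\frac{\alpha_j}{\beta_j}\Big)e_{\alpha_j}\Big].
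\]
The remaining $2m-n+1$ entries of $\Lambda$ are positive. Hence $E_\Lambda=S*\nu$ for two probability densities $S$ and $\nu$ with the following properties. The function $S$ is even, Lipschitz, and non-increasing on $(0,+\infty)$. The function $\nu$ is positive on $(-\infty,0)$ and zero on $(0,+\infty)$.

Call $\lambda\in\R$ \emph{good} if $h(\lambda+s)\leq h(\lambda-s)$ for all $s\geq0$. Every $\lambda\geq0$ is good. A good $\lambda<0$ satisfies $h(0)\leq h(2\lambda)$, while $h(-\infty)=0$. So there is a smallest $\lambda_0\in(-\infty,0]$ such that every $\lambda>\lambda_0$ is good. For $s>0$, set
\begin{align*}
d(s)&=(\nu*h)(\lambda_0-s)-(\nu*h)(\lambda_0+s)\\
&=\int_0^{+\infty}\nu(-y)\big[h(\lambda_0+y-s)-h(\lambda_0+y+s)\big]\,dy .
\end{align*}
The bracket is non-negative, and it is positive for $-\lambda_0<y<s-\lambda_0$. Thus $d(s)>0$. It follows that
\begin{gather*}
w(\lambda_0-s)-w(\lambda_0+s)=c\int_0^{+\infty}\big[S(s-y)-S(s+y)\big]d(y)\,dy>0\quad\text{for }s>0,\\
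w'(\lambda_0)=c\int_0^{+\infty}S'(y)\,d(y)\,dy<0 .
\end{gather*}
Since $w\in C^1$, the quotient $[w(\lambda-s)-w(\lambda+s)]/s$ extends continuously to $s=0$. It is positive on $\{\lambda_0\}\times[0,1-\lambda_0]$. Hence it stays positive for $s\in[0,1-\lambda_0]$ when $\lambda$ is close to $\lambda_0$. For such $\lambda$ and $s>1-\lambda_0$, we have $h(\lambda+s)=0$. So all $\lambda$ near $\lambda_0$ are good, which contradicts the choice of $\lambda_0$.
\end{proof}

\subsection{The critical value}

\begin{proof}[Proof of Theorem \ref{thm-threshold}]
Let $\mathcal A$ be the set of all $a>0$ for which $(P_{a,\infty})$ is solvable. By Lemmas \ref{lem-alternative} and \ref{lem-half}, and by Proposition \ref{prop-necessary},
\[
\big(0,(p-1)/2\big]\subset\mathcal A\subset(0,p-1).
\]
Lemma \ref{lem-compact} with $\e_k=0$ and $T_k=+\infty$ shows that $\mathcal A$ is closed in $(0,+\infty)$. If $a\in\mathcal A$ and $0<b<a$, then $(P_{b,0})$ has no solution by Lemma \ref{lem-sliding}. So $b\in\mathcal A$ by Lemma \ref{lem-alternative}. Therefore $\mathcal A=(0,a_*]$, and $\theta_*=a_*/(p-1)$ belongs to $[1/2,1)$.

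Finally, suppose that $(P_{b,\infty})$ has a solution $V$ with $e^tV$ bounded. Then $b\in\mathcal A$, and Lemma \ref{lem-sliding} excludes every $a>b$. Hence $b=a_*$.
\end{proof}

\section{Symmetry and non-existence of non-radial solutions}

In this section $(n,m)$ is exceptional, $n\geq3$, and $N=2m-n$. By Proposition \ref{prop-necessary}, we may assume that $0<\theta<1$. The fundamental solution of $(-\Delta)^m$ is $\gamma|x|^N$, where
\[
\gamma=\frac{\Gamma(-N/2)}{4^m\pi^{n/2}(m-1)!}.
\]
This constant is positive because $N\equiv3\pmod4$. As in the study of isolated singularities of polyharmonic inequalities \cite{GMT11}, we subtract a Taylor polynomial and set
\[
K(x,y)=\gamma\Big(|x-y|^N-\sum_{|\alpha|\leq N}\frac{(-y)^\alpha}{\alpha!}D^\alpha|x|^N\Big),\qquad x\neq0 .
\]
By homogeneity and rotation invariance, we can write
\[
|\Sph|\,K(e^t\omega,e^s\eta)=e^{Ns}\,k(t-s,\omega\cdot\eta),\qquad\omega,\eta\in\Sph .
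\]
The following bounds are proved in Appendix \ref{apd}.

\begin{lemma}\label{lem-kernel}
There are $c,C>0$, depending only on $n$ and $m$, such that
\[
c\,\sin^{N+1}\phi\,\min\{1,e^{-t}\}\leq k(t,\cos\phi)\leq C\min\{1,e^{-t}\}
\]
for all $t\in\R$ and $\phi\in[0,\pi]$.
\end{lemma}

Let $\overline k(t)=\int_{\Sph}k(t,\omega\cdot\eta)\,d\eta$, which does not depend on $\omega$. By Lemma \ref{lem-kernel} and the compactness of the sphere, there are $C_0\geq1$ and $\delta\in(0,1)$, depending only on $n$ and $m$, such that
\begin{equation}\label{overlap}
k(t,\cdot)\leq C_0\overline k(t),\qquad
\int_{\Sph}\min\big\{k(t,\omega\cdot\eta),k(t,\omega'\cdot\eta)\big\}\,d\eta\geq\delta\,\overline k(t)
\end{equation}
for all $t\in\R$ and $\omega,\omega'\in\Sph$.

\begin{proposition}\label{prop-rep}
Let $u$ be a punctured solution, and put $v(t,\omega)=u(e^t\omega)$. Then
\begin{equation}\label{fullrep}
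v(t,\omega)=\int_{\R}\int_{\Sph}k(t-s,\omega\cdot\eta)\,e^{as}v^p(s,\eta)\,d\eta\,ds .
\end{equation}
In particular, $\overline u=\overline k*f>0$ and $v(t,\omega)\leq C_0\overline u(t)$.
\end{proposition}

\begin{proof}
The right hand side of \eqref{fullrep} is the value at $x=e^t\omega$ of
\[
\widetilde u(x)=\int_{\R^n}K(x,y)|y|^\sigma u^p(y)\,dy .
\]
By Lemma \ref{lem-kernel}, \eqref{gprop}, and \eqref{mean}, we have $0\leq\widetilde u(e^t\omega)\leq C(G*f)(t)\leq Ce^{-\theta t}$. By dominated convergence, $\widetilde u$ is continuous in $\R^n\backslash\{0\}$. The terms subtracted in $K$ are polyharmonic in $x\neq0$. So Fubini's theorem gives $(-\Delta)^m(u-\widetilde u)=0$ in $\mathcal D'(\R^n\backslash\{0\})$.

Let $Y$ be a spherical harmonic of degree $\ell$. The function
\[
y(t)=e^{\theta t}\int_{\Sph}(u-\widetilde u)(e^t\omega)Y(\omega)\,d\omega
\]
is bounded. It solves the homogeneous equation with constant coefficients whose characteristic roots are $\theta+\ell+2j$ and $\theta+2-n-\ell+2j$, for $0\leq j\leq m-1$. These roots are real, and non-zero since $\theta$ is not an integer. Hence $y=0$ for every $Y$, that is, $u=\widetilde u$. The last assertions follow by averaging \eqref{fullrep} and from \eqref{overlap}.
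\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonradial}]
(a) We use Dobrushin's contraction argument \cite{Dob56}. Subtracting the minimum in \eqref{overlap} from both kernels, we obtain
\[
\int_{\Sph}\big[k(t,\omega\cdot\eta)-k(t,\omega'\cdot\eta)\big]\varphi(\eta)\,d\eta\leq(1-\delta)\,\overline k(t)\osc\varphi
\]
for every $\varphi\in C(\Sph)$, where $\osc\varphi=\max\varphi-\min\varphi$. Let
\[
D=\sup_{t\in\R}\frac{\osc v(t,\cdot)}{\overline u(t)}\leq C_0 .
\]
By the mean value theorem and Jensen's inequality,
\[
e^{as}\osc v^p(s,\cdot)\leq pC_0^{p-1}D\,e^{as}\overline u^p(s)\leq pC_0^{p-1}D\,f(s).
\]
Inserting this in \eqref{fullrep} gives $D\leq(1-\delta)pC_0^{p-1}D$. Define $p_0>1$ by $(1-\delta)p_0C_0^{p_0-1}=1$. If $p<p_0$, then $D=0$, so $u$ is radial and Theorem \ref{thm-threshold} applies.

(b) Let $u$ be a classical solution with $3/4\leq\theta<1$, and put $\e=1-\theta$. Since $\sigma<0$, we have $p\leq3m+1$. Below, $C$ depends only on $n$ and $m$.

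Fix $T\in\R$ and consider the Schwartz function $\varphi(t)=1/\cosh(\e(t-T))$. It satisfies $|\varphi^{(j)}|\leq C\e^j\varphi$ for $j\leq2m$. Moreover $\Pi(\theta)\leq C\e$, because $\Pi(1)=0$. Hence $|Q(-\partial-\theta)\varphi|\leq C\e\varphi$. Testing \eqref{ode} with $\varphi$, we get $\int w^p\varphi\leq C\e\int w\varphi$. By H\"older's inequality,
\[
\int_{\R}w^p\varphi\leq(C\e)^{p/(p-1)}\int_{\R}\varphi=(C\e)^{p/(p-1)}\frac\pi\e .
\]
By \eqref{mean}, $\overline u$ is non-increasing. So on $[T-1,T]$ we have $w\geq w(T)/e$, and also $\varphi\geq1/2$. This yields $w^{p-1}(T)\leq C\e^{1/p}$ for every $T$. Proposition \ref{prop-rep} then gives
\[
f\leq C_0^{p-1}w^{p-1}\,\overline u\leq C\e^{1/(3m+1)}\,\overline u .
\]
The number $B=\sup_te^{t/2}\overline u(t)$ is positive. It is finite by \eqref{mean} and the boundedness of $u$ near the origin. Using \eqref{mean} once more, we find
\[
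\kappa B\leq C\e^{1/(3m+1)}B\int_{\R}e^{t/2}G(t)\,dt .
\]
The integral converges by \eqref{gprop}. Hence $\e$ is bounded from below by a positive constant depending only on $n$ and $m$.
\end{proof}

\section{Further remarks and some open questions}

For $p>1$, Theorems \ref{thm-punctured} and \ref{thm-distributional} settle the existence problem for punctured and distributional solutions. For classical solutions, the situation is now as follows:
\begin{itemize}
\item if $\sigma\leq-2m$, they exist \textbf{if and only if} $\Pi(\theta)>0$;
\item if $\sigma>-2m$ and $n>2m$, they exist \textbf{if and only if} $\theta\leq(n-2m)/2$, by Theorem A;
\item if $\sigma>-2m$ and $n\leq2m$, they \textbf{never} exist, unless $\sigma<0$ and $(n,m)$ is exceptional;
\item if $-2m<\sigma<0$, $n=1$, and $m$ is even, they \textbf{always} exist;
\item if $-2m<\sigma<0$, $n\geq3$, and $(n,m)$ is exceptional, radial ones exist \textbf{if and only if} $\theta\leq\theta_*$, and outside the set \eqref{gap} the same holds without symmetry.
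\end{itemize}

The proof of Lemma \ref{lem-sliding} does not extend directly to non-radial solutions. The equation for $\overline u$ contains the extra factor $\overline{u^p}/\overline u^{\,p}$. This factor is bounded by Proposition \ref{prop-rep}, but we cannot show that it is non-decreasing.

\noindent\textbf{Question A}: Is there a non-radial classical solution for some parameters in \eqref{gap}?

By Theorem \ref{thm-threshold}, a continuous radial solution with the fast decay $O(|x|^{-1})$ can only occur at $\theta=\theta_*$. This is how \eqref{example} determines one value of $\theta_*$.

\noindent\textbf{Question B}: Is there always such a solution at $\theta=\theta_*$? Is $\theta_*$ monotone in $p$?

\appendix

\section{Proof of Lemma \ref{lem-kernel}}\label{apd}

For $b>0$, the function $\chi(s)=(s^2+b^2)^{N/2}$ satisfies $(s^2+b^2)\chi'=Ns\chi$. Differentiating this identity $N+1$ times gives
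\[
(s^2+b^2)\chi^{(N+2)}=-(N+2)s\,\chi^{(N+1)} .
\]
Since $N$ is odd, the binomial series gives $\chi^{(N+1)}(0)=c_N/b$, where $c_N=(N+1)!\binom{N/2}{(N+1)/2}>0$. Therefore
\[
\chi^{(N+1)}(s)=c_N\,b^{N+1}(s^2+b^2)^{-(N+2)/2}.
\]
By continuity, it suffices to consider $\omega\cdot\eta=\cos\phi$ with $0<\phi<\pi$. With $b=\sin\phi$, we have $|\omega-\tau\eta|^N=\chi(\tau-\cos\phi)$. Taylor's formula in $\tau$ with integral remainder then yields
\[
k(t,\cos\phi)=\frac{\gamma c_N|\Sph|}{N!}\int_0^{e^{-t}}(1-e^t\tau)^N\frac{\sin^{N+1}\phi}{\big[(\tau-\cos\phi)^2+\sin^2\phi\big]^{(N+2)/2}}\,d\tau .
\]
The substitution $\tau=\cos\phi+y\sin\phi$ bounds the integral by $\int_{\R}(1+y^2)^{-(N+2)/2}dy$. If $e^{-t}\leq1/2$, then $|\omega-\tau\eta|\geq1/2$ on the interval of integration, and the integral is at most $2^{N+2}e^{-t}$. This proves the upper bound. For the lower bound, we integrate only over $0<\tau<\frac12\min\{1,e^{-t}\}$. There $1-e^t\tau\geq1/2$ and $|\omega-\tau\eta|\leq3/2$. \qed

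\end{document}
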